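# Cohomology of circular units at every layer of the cyclotomic $\mathbb Z_p$-extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belliard described the Tate cohomology of Sinnott's circular units in $F_m/F_n$, for $p$ odd and $n$ beyond a non-explicit bound, up to group extensions. We compute it for every abelian field $F$, every prime $p$ and all $m\ge n\ge0$ from a single map of finitely generated $\mathbb Z_p$-modules. We give an explicit layer from which the asymptotic formulas hold, and show that this bound is attained for every odd $p$. From that layer on we solve the extension problems and, for $p$ odd, determine the Galois module structure.

## 1. Introduction

Let $F$ be an abelian number field and $p$ a prime. Let $F_\infty=\bigcup F_n$ be the cyclotomic $\mathbb Z_p$-extension. Put $\Gamma_n=\mathrm{Gal}(F_\infty/F_n)$, $\Gamma=\Gamma_0$, $G_{m,n}=\Gamma_n/\Gamma_m$ and $\Lambda=\mathbb Z_p[[\Gamma]]$. Fix a topological generator $\gamma$ of $\Gamma$, and write
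$$\omega_n=\gamma^{p^n}-1,\qquad \nu_{m,n}=\omega_m/\omega_n,\qquad q=p^{m-n}.$$

For an abelian field $L$, let $C(L)$ be Sinnott's group of circular units tensored with $\mathbb Z_p$, written additively. Tensoring does not change the Tate cohomology of $p$-groups. Put $C_m=C(F_m)$ and $C_\infty=\varprojlim C_m$, and let $\widetilde C_m$ be the image of $C_\infty$ in $C_m$. Let $W_m$, $W_\infty$, $\widetilde W_m$ be the analogues for Washington's circular units.

Let $r=[F^+:\mathbb Q]$, and let $s$ be the number of primes of $F_\infty^+$ above $p$. Let $e$ be the least integer such that $F_\infty/F_e$ is totally ramified above $p$.

### Known results

The groups $\hat H^i(G_{m,n},C_m)$ were computed under special hypotheses on $F$ by Kim [K1, K2], Kim and Oh [KO], Belliard [B1] and Nguyen Quang Do [Ng]; see also Nuccio [Nu].

The best general result I know is Belliard's [B3]. Let $p$ be odd, let $KN_\infty=W_\infty/C_\infty$, and let $\Phi=C_m/\widetilde C_m$ for large $m$. He proves that there is an integer $n_B$ such that, for $m\ge n\ge n_B$, there are exact sequences
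$$
\begin{gathered}
0\to KN_\infty[q]\to \hat H^0(G_{m,n},C_m)\to\Phi/q\to0,\\
0\to KN_\infty/q\oplus(\mathbb Z/q)^s\to \hat H^{-1}(G_{m,n},C_m)\to\Phi[q]\to0.
\end{gathered}\tag{1}
$$
In his notation $n_B=\max(n_{U'C},n_C)$. This integer comes from noetherianity, and no bound is given unless $KN_\infty=0$. The module $KN_\infty$ is finite [KN] and can be nonzero [Ku, B2]. There is a similar theorem for $W_m$, with a non-explicit bound $n_W$.

### New results

Let $\mathcal G=\mathrm{Gal}(F_\infty/\mathbb Q)$ and $G=\mathrm{Gal}(F_\infty/\mathbb Q_\infty)$. Let $P$ be the Sylow $p$-subgroup of $G$. Let $\Sigma$ be the set of primes $\ell\ne p$ ramified in $F$. Their inertia groups $I_\ell$ lie in $G$. Put $P_\ell=I_\ell\cap P$ and $\Sigma_1=\{\ell\in\Sigma:P_\ell\ne1\}$. Define:

* $t=|\Sigma_1|$ and $p^b=|P|$;
* $a$, the least integer $\ge e$ such that no prime above $\Sigma_1$ splits in $F_\infty/F_a$;
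* $\tau$, the maximum of $\#\{\ell\in\Sigma_1:P_\ell\subset H\}$ over the subgroups $H$ of index $p$ in $P$.

We use $\tau$ only when $P$ is not cyclic. Then $\tau\ge1$, since $G/\prod I_\ell$ and each $P_\ell$ are cyclic. Call $(F,p)$ *exceptional* if $p=2$ and $F$ is imaginary. Set
$$
N=\begin{cases}
e&\text{if not exceptional and $P$ is cyclic},\\
a+b-1+\lfloor\log_p\tau\rfloor&\text{if not exceptional and $P$ is not cyclic},\\
a+b+\lfloor\log_2\max(t,1)\rfloor&\text{if exceptional}.
\end{cases}
$$

Let $F^{\rm ur}\subset F_e$ be the inertia field of $p$ in $F_\infty$. Put $A=C(F^{\rm ur})$ and $A_m=C(F^{\rm ur}\cap F_m)$. Let $X$ be the direct limit of the modules $X_m=C_\infty/\omega_mC_\infty$ under the maps $\nu_{m',m}$. The projections induce a map $\phi:X\to\bigcup C_m$. Define
$$D=\phi^{-1}(A),\qquad Z=\ker\phi,\qquad \Phi=A/\phi(D),\qquad D_m=\{d\in D^{\Gamma_m}:\phi(d)\in A_m\}.$$
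For $m\ge e$ we simply have $A_m=A$ and $D_m=D^{\Gamma_m}$. This $\Phi$ agrees with Belliard's, by (5) below.

**Theorem A (all layers).** *Let $F$ and $p$ be arbitrary.*

1. *The $\mathbb Z_p$-module $D$ is finitely generated, and $\Gamma_N$ acts trivially on it.*
2. *For all $m\ge n\ge0$, with $\omega=\omega_n$ and $\nu=\nu_{m,n}$,*
$$\hat H^0(G_{m,n},C_m)\cong\frac{\{(d,x)\in D_m\oplus A_m:\ \nu d=0,\ \phi(d)=\omega x\}}{\{(\omega d,\ \phi(d)+\nu x):\ (d,x)\in D_m\oplus A_m\}}.$$
*The same formula with $\omega$ and $\nu$ interchanged gives $\hat H^{-1}(G_{m,n},C_m)$.*

For $p$ odd, Proposition 7 describes $D$ by an explicit ideal of a group ring and the circular units of $F_e$.

**Theorem B (closed form).** *The modules $Z$ and $\Phi$ have $\mathbb Z_p$-ranks $s$ and $s-1$. For all $m\ge n\ge N$,*
$$\hat H^0(G_{m,n},C_m)\cong Z[q]\oplus\Phi/q,\qquad \hat H^{-1}(G_{m,n},C_m)\cong Z/q\oplus\Phi[q].$$
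*Suppose $p$ is odd. Then $n_B\le N$ and $\operatorname{tor}Z\cong KN_\infty$, so each middle term in (1) is the direct sum of the outer terms.*

*Still for $p$ odd, write $KN_\infty\cong\bigoplus_{i=1}^u\mathbb Z/p^{\alpha_i}$ and $\operatorname{tor}\Phi\cong\bigoplus_{j=1}^{u'}\mathbb Z/p^{\beta_j}$, with $\alpha_i,\beta_j\ge1$. For $m>n\ge N$ and $S=\mathbb Z_p[G_{m,n}]$, there is an isomorphism of $S$-modules*
$$C_m^+\cong S^{\,rp^n-s-u-u'}\oplus\mathbb Z_p^{\,s-1}\oplus(\omega_n)^{\oplus s}\oplus\bigoplus_i(p^{\alpha_i},\omega_n)\oplus\bigoplus_j(p^{\beta_j},\nu_{m,n}),$$
*where parentheses denote ideals of $S$.*

**Theorem C (the bound is attained).** *Let $p$ be odd, and let $a\ge0$, $b\ge2$ and $j\ge0$. There are infinitely many fields $F$ with $\mathrm{Gal}(F/\mathbb Q)\cong(\mathbb Z/p)^b$, with invariant $a$, and with $\lfloor\log_p\tau\rfloor=b-2+j$, such that for every $n<N$ and all large $m$,*
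$$|\hat H^0(G_{m,n},C_m)|<|KN_\infty[q]|\cdot|\Phi/q|.$$
*For these fields (1) fails at every $n<N$, and $n_B=N$.*

Proposition 8 lists all the cohomology groups, for all $m>n\ge0$, in the examples with $b=2$.

**Theorem D (conductor bound and Washington's units).** *Let $p$ be odd, let $f$ be the prime-to-$p$ part of the conductor of $F$, and let $v=v_p(\varphi(f))$. Then $N$ and $n_W$ are both at most $2v+\lfloor\log_p\max(v,1)\rfloor$.*

No optimality is claimed for $p=2$ or in Theorem D.

## 2. A model for $C_\infty$

Sinnott's group of $L$ consists of the units in the Galois module generated by $-1$ and the numbers
$$\mathrm{Nm}_{\mathbb Q(\zeta_d)/\mathbb Q(\zeta_d)\cap L}(1-\zeta_d),\qquad d>1.$$
One may restrict to divisors $d$ of the conductor [L]. The group has finite index in the unit group [S], so $V_m=C_m\otimes\mathbb Q_p$ has dimension $rp^m-1$.

We use the distribution relation. For $1<d\mid d'$, the norm of $1-\zeta_{d'}$ to $\mathbb Q(\zeta_d)$ is obtained by applying $\prod_{\ell\mid d',\,\ell\nmid d}(1-\mathrm{Frob}_\ell^{-1})$ to $1-\zeta_d$.

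For a finite group $H$ put $\mathrm{Tr}_H=\sum_{h\in H}h$. Choose a Frobenius element $\sigma_\ell\in\mathcal G$ for each $\ell\in\Sigma$; it has infinite order. For $J\subset\Sigma$, let $I_J$ be the group generated by the $I_\ell$ with $\ell\in J$. Let $d_J$ be the part of the conductor of $F$ supported on $\Sigma\setminus J$. Define
$$\eta_{J,m}=\mathrm{Nm}_{\mathbb Q(\zeta_{d_Jp^k})/F_m^{I_J}}(1-\zeta_{d_Jp^k})\qquad(k\gg0).$$
Since $I_J\cap\Gamma=1$, these numbers form a norm-coherent sequence $\eta_J$. They are units if $J\ne\Sigma$. The number $\eta_{\Sigma,m}$ is a $p$-unit with the same positive valuation at all primes above $p$. The distribution relation gives
$$\mathrm{Tr}_{I_J}\,\eta_\emptyset=\prod_{\ell\in J}(1-\sigma_\ell^{-1})\,\eta_J.\tag{2}$$

Let $\mathrm{Aug}$ be the augmentation ideal of $\mathbb Z_p[[\mathcal G]]$. The next lemma is essentially [B2, Lemme 2.5] and [G1, Lemma 2.3].

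**Lemma 1.** *We have $C_m=\widetilde C_m+A_m$ for all $m$. The module $C_\infty$ is generated over $\mathbb Z_p[[\mathcal G]]$ by the $\eta_J$ with $J\ne\Sigma$ and by $\mathrm{Aug}\cdot\eta_\Sigma$.*

*Proof.* Let $M\subset C_\infty$ be the module so generated, and let $M_m$ be its image in $C_m$. Consider one of Sinnott's generators for $F_m$, with $d$ dividing the conductor. If $p\mid d$, it is a product of conjugates of $\eta_{J,m}$, where $J=\{\ell\in\Sigma:\ell\nmid d\}$. If $p\nmid d$, it is a generator for $F^{\rm ur}\cap F_m$ and is prime to $p$.

Suppose a combination of these generators is a unit. Its valuation above $p$ shows that the coefficient of $\eta_{\Sigma,m}$ has augmentation zero. The part coming from $F^{\rm ur}\cap F_m$ is then also a unit. Hence $C_m=M_m+A_m$.

For $x\in C_\infty$ and $m\ge n\ge e$, taking norms gives $x_n\in M_n+p^{m-n}A$. Letting $m$ grow gives $x_n\in M_n$. So $x\in M$ by compactness. ∎

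Write $\mathcal G=G\times\Theta$ with $\Theta\cong\mathbb Z_p$. The ring $R=\mathbb Z_p[[\mathrm{Gal}(F_\infty^+/\mathbb Q)]]$ is free of rank $r$ over $\Lambda$. In $R$ put
$$\rho_J=\mathrm{Tr}_{I_J}\prod_{\ell\in\Sigma\setminus J}(1-\sigma_\ell^{-1}),\qquad \mathfrak u=\sum_JR\rho_J,\qquad \mathfrak c=\sum_{J\ne\Sigma}R\rho_J+\mathrm{Aug}\cdot\rho_\Sigma.$$
The ideal $\mathfrak u$ is a version of Sinnott's module $U$ in [S]. For an ideal $\mathfrak b$ let $\hat{\mathfrak b}=R\cap\mathfrak b[1/p]$, and call $\mathfrak b$ *saturated* if $\hat{\mathfrak b}=\mathfrak b$. Set
$$K=\hat{\mathfrak c}/\mathfrak c.$$

**Lemma 2.** *Let $g\in R$ divide a product of elements $1-\sigma$, with each $\sigma\in\mathcal G$ of infinite order. Let $Y$ be an $R$-module that is free of finite rank over $\mathbb Z_p[[\Theta]]$. Then $g$ is injective on $Y$, and $Y/gY$ has no $p$-torsion.*

*Proof.* Each $1-\sigma$ divides $1-\theta$ for some $1\ne\theta\in\Theta\cap\Gamma$. So $g$ is injective on $Y$ and on $Y/pY$. If $py=gz$, then $z\in pY$, and hence $y\in gY$. ∎

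Let $\mu_m\subset C_m$ be the group of $p$-power roots of unity in $F_m$, and let $\mathcal T=\varprojlim\mu_m$. Then $\mathcal T$ is $0$ or $\mathbb Z_p(1)$. In both cases $\omega_m$ is injective on $\mathcal T$, and $\mathcal T/\omega_m\mathcal T\to\mu_m$ is injective for large $m$.

**Proposition 3.** *The rule $\eta_J\mapsto\rho_J$ induces an isomorphism $C_\infty/\mathcal T\cong\mathfrak c$. Also $\mathfrak u/\mathfrak c\cong\mathbb Z_p$. In particular, each $\omega_m$ is injective on $C_\infty$, and $K$ embeds in $\hat{\mathfrak u}/\mathfrak u$.*

*Proof.* Let $U_m$ be the group of $p$-units of $F_m$ modulo torsion, tensored with $\mathbb Z_p$. We first check that $\varprojlim U_m$ is $\Lambda$-torsion-free.

Let $x$ be killed by a nonzero power series. That series has finitely many zeros, so some $\Gamma_k$ fixes every $x_m$. The group $U_m^{\Gamma_k}/U_k$ embeds in $H^1(G_{m,k},\mu_m)$, which has order at most $|\mu_k|$. For $m'\ge m\ge k$ we therefore have
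$$|\mu_k|\,x_m=p^{m'-m}|\mu_k|\,x_{m'}\in p^{m'-m}U_k.$$
Letting $m'$ grow gives $x=0$.

Let $\mathcal U\subset\varprojlim U_m$ be generated by all the $\eta_J$. Complex conjugation acts trivially on $\mathcal U$, so it is an $R$-module. It contains $C_\infty/\mathcal T$. By Lemma 1, $\widetilde C_m$ has rank $rp^m-O(1)$, so $\mathcal U$ has $\Lambda$-rank at least $r$.

The element $\rho_\emptyset$ divides a nonzero element of $\Lambda$, so it is injective on $\mathcal U$. By (2), $\rho_\emptyset\eta_J=\rho_J\eta_\emptyset$. Thus $\mathcal U\cong\rho_\emptyset\,\mathcal U=\mathfrak u\,\eta_\emptyset$. Comparing ranks shows that $R\to R\eta_\emptyset$ is injective. Hence $\mathcal U\cong\mathfrak u$, and Lemma 1 identifies $C_\infty/\mathcal T$ with $\mathfrak c$.

Finally, $\mathfrak u/\mathfrak c$ is generated over $\mathbb Z_p$ by $\rho_\Sigma$. The valuation above $p$ shows that it is torsion-free and nonzero. So $\hat{\mathfrak c}\cap\mathfrak u=\mathfrak c$. ∎

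Let $\pi_m:\mathfrak c[1/p]\to V_m$ be the map induced by the projection $C_\infty\to C_m$.

**Lemma 4.** *Let $m\ge n\ge e$ and $c\in\mathfrak c$. If $\pi_m(c)\in V_n$, then $c\in\nu_{m,n}\hat{\mathfrak c}$.*

*Proof.* The module $\mathfrak c[1/p]$ is free of rank $r$ over the principal ideal domain $\Lambda[1/p]$. By Lemma 1 the map
$$\mathfrak c[1/p]/\nu_{m,n}\to V_m/V_n$$
is surjective. Both sides have dimension $r(p^m-p^n)$, so it is bijective. Thus $c=\nu_{m,n}y$ with $y\in\mathfrak c[1/p]$. Lemma 2 gives $y\in R$. ∎

## 3. Annihilators of $K$

**Proposition 5.** *Suppose $(F,p)$ is not exceptional. If $P$ is cyclic, then $K=0$. Otherwise $K$ is killed by $p^{b-1}$ and by $\omega_a^\tau$. In the exceptional case, $K$ is killed by $2^b$ and by $\omega_a^t$.*

*Proof.* By Proposition 3 it suffices to prove these statements for $\hat{\mathfrak u}/\mathfrak u$. Write $G=P\times G'$. The ring $R$ is a product of rings $\Omega[\bar P]$, indexed by the $\mathbb Q_p$-conjugacy classes of the characters $\psi$ of $G'$ that occur in $R$. Here $\Omega=\mathbb Z_p[\psi][[\Theta]]$, and $\bar P$ is the image of $P$ in $\mathrm{Gal}(F_\infty^+/\mathbb Q)$. We have $\bar P=P$ unless $(F,p)$ is exceptional. We work in one factor and keep the names $R$ and $\mathfrak u$.

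For a subgroup $H\subset P$ put
$$J_H=\{\ell\in\Sigma:\ \psi(I_\ell\cap G')=1,\ P_\ell\subset H\},\qquad E_H=\prod_{\ell\in\Sigma\setminus J_H}(1-\sigma_\ell^{-1}).$$
Write $J_1$ and $E_1$ when $H$ is trivial. The element $\mathrm{Tr}_{I_J}$ vanishes in $R$ unless $J\subset J_P$, and in that case it is a unit times $\mathrm{Tr}_{I_J\cap P}$. So $\mathrm{Tr}_HE_H$ is a multiple of $\rho_{J_H}$ and lies in $\mathfrak u$. In particular $E_1\in\mathfrak u$.

**Step 1 (all cases).** *If $|J\cap\Sigma_1|=k$, then $\omega_a^k\rho_J\in E_1R$.*

We may assume $J\subset J_P$. For $\ell\in J\cap\Sigma_1$, the element $\gamma^{p^a}$ lies in the decomposition group $I_\ell\overline{\langle\sigma_\ell\rangle}$. Hence
$$\omega_a\mathrm{Tr}_{I_J}\in(1-\sigma_\ell^{-1})\mathrm{Tr}_{I_J}R.$$
Apply this once for each such $\ell$. The claim follows because $J\setminus\Sigma_1\subset J_1$.

The ideal $E_1R$ is saturated by Lemma 2. Therefore
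$$\omega_a^t\,\hat{\mathfrak u}\subset E_1R\subset\mathfrak u.\tag{3}$$

In Steps 2–4 we assume that $(F,p)$ is not exceptional, so $R=\Omega[P]$.

**Step 2.** *If $P/H$ is cyclic, then $\hat{\mathfrak u}^H\subset\mathfrak u$.*

We use induction on $[P:H]$. Let $\chi$ be a character of $P$ with kernel $H$, extended to a surjection $R\to\Omega[\chi]$. We have $\chi(\rho_J)=0$ unless $J\subset J_H$. Thus $\chi(\mathfrak u)\subset\chi(E_H)\Omega[\chi]$.

Let $x\in\hat{\mathfrak u}^H$, and write $x=\mathrm{Tr}_Hy$ with $y\in R$. Some $p$-power multiple of $\chi(y)$ lies in $\chi(E_H)\Omega[\chi]$. By Lemma 2, $\chi(y)=\chi(E_Hz)$ for some $z\in R$. The element
$$x'=x-\mathrm{Tr}_HE_Hz$$
lies in $\hat{\mathfrak u}^H$, is congruent to $x$ modulo $\mathfrak u$, and satisfies $\chi(x')=0$.

Since $\mathbb Z_p[\psi]$ is unramified over $\mathbb Z_p$, all characters with kernel $H$ are conjugate to $\chi$ over it. So they all vanish on $x'$. If $H=P$, this gives $x'=0$. Otherwise $x'$ is fixed by the unique subgroup $H'\supset H$ with $[H':H]=p$, and $x'\in\mathfrak u$ by induction.

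When $P$ is cyclic, taking $H=1$ gives $\hat{\mathfrak u}=\mathfrak u$.

**Step 3.** *If $b\ge1$, then $p^{b-1}\hat{\mathfrak u}\subset\mathfrak u$.*

We use Funakura's norm relation; see [BFHP, §2]. Grouping the characters of $P$ by their kernels gives
$$1=\frac{\mathrm{Tr}_P}{p^b}+\sum_{\substack{H\ne P\\ P/H\text{ cyclic}}}\left(\frac{\mathrm{Tr}_H}{|H|}-\frac{\mathrm{Tr}_{H'}}{|H'|}\right).$$
The total coefficient of $\mathrm{Tr}_P/p^b$ is $1$ minus the number of subgroups of index $p$. This difference is divisible by $p$. All other denominators divide $p^{b-1}$. So $p^{b-1}$ is an integral combination of elements $\mathrm{Tr}_H$ with $P/H$ cyclic. Each of these maps $\hat{\mathfrak u}$ into $\mathfrak u$, by Step 2.

**Step 4.** *If $P$ is not cyclic, then $\omega_a^\tau\hat{\mathfrak u}\subset\mathfrak u$.*

If $I_J\supset P$, then $\rho_J\in\mathrm{Tr}_PR$. Otherwise $|J\cap\Sigma_1|\le\tau$. By Step 1,
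$$\omega_a^\tau\mathfrak u\subset E_1R+\mathrm{Tr}_PR.$$
The ideal on the right is saturated, by Lemma 2 applied to $R/\mathrm{Tr}_PR$. For $x\in\hat{\mathfrak u}$ we can therefore write $\omega_a^\tau x=E_1y+\mathrm{Tr}_Pz$. The first term lies in $\mathfrak u$. The second then lies in $\hat{\mathfrak u}^P$, and so in $\mathfrak u$ by Step 2.

**Step 5 (the exceptional case).** Define $\mathfrak u'$ like $\mathfrak u$, replacing each group $I_J$ by its image in $\mathrm{Gal}(F_\infty^+/\mathbb Q)$. Each $\rho_J$ is $1$ or $2$ times the corresponding generator of $\mathfrak u'$. So $2\mathfrak u'\subset\mathfrak u\subset\mathfrak u'$, and the two ideals have the same saturation.

Steps 2 and 3 apply to $\mathfrak u'$ and $\bar P$. They show that $|\bar P|=2^{b-1}$ kills $\hat{\mathfrak u}/\mathfrak u'$. Hence $2^b$ kills $\hat{\mathfrak u}/\mathfrak u$. So does $\omega_a^t$, by (3). ∎

**Lemma 6.** *Let $0\le i\le h\le n$ and $\beta,\lambda\ge1$. Then $\nu_{n,i}\in(p^\beta,\omega_h^\lambda)\Lambda$ if and only if $n\ge h+\beta+\lfloor\log_p\lambda\rfloor$.*

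*Proof.* The ring $\Lambda$ is free over $\mathbb Z_p[[\omega_h]]$, with basis $\gamma^k$ for $0\le k<p^h$. We have $\nu_{n,i}=\nu_{n,h}\nu_{h,i}$, and $\nu_{h,i}$ is a sum of distinct basis elements. So we may take $i=h$ and work in $\mathbb Z_p[[\omega_h]]$. There
$$\nu_{n,h}=\sum_{k=1}^{p^{n-h}}\binom{p^{n-h}}k\omega_h^{k-1},\qquad v_p\binom{p^{n-h}}k=n-h-v_p(k).$$
Membership means that this valuation is at least $\beta$ for all $k\le\min(\lambda,p^{n-h})$. This is the stated inequality. ∎

Proposition 5 and Lemma 6 show that $K$ is finite and that, in all cases,
$$\nu_{N,e}K=0.\tag{4}$$

## 4. Proof of Theorem A

Since $\omega_m=\omega_n\nu_{m,n}$ is injective on $C_\infty$, on $X_m$ we have
$$\ker\omega_n=\nu_{m,n}X_m,\qquad\ker\nu_{m,n}=\omega_nX_m.$$
So $X_m$ is cohomologically trivial, whether or not $C_\infty$ is free. For the same reason the transition maps of $X$ are injective, and $X^{\Gamma_m}=X_m$. Lemma 1 now gives an exact sequence
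$$0\to D_m\xrightarrow{\,d\mapsto(d,\phi d)\,}X_m\oplus A_m\xrightarrow{\,(c,x)\mapsto x-\phi c\,}C_m\to0.\tag{5}$$

*Part 2.* Let $(d,x)$ lie in the numerator. Write $d=\omega c$ with $c\in X_m$, which is unique modulo $\nu X_m$. Then $x-\phi(c)$ is killed by $\omega$ and defines a class in $\hat H^0(G_{m,n},C_m)$. This map kills the denominator.

It is surjective: if $x-\phi(c)$ is killed by $\omega$, then $(\omega c,x)$ lies in the numerator.

Suppose that $x-\phi(c)=\nu(x'-\phi(c'))$ with $x'\in A_m$ and $c'\in X_m$. Then $d'=c-\nu c'$ lies in $D_m$, and $(d,x)=(\omega d',\phi(d')+\nu x')$. So the kernel is exactly the denominator. The argument is symmetric in $\omega$ and $\nu$, so it also gives $\hat H^{-1}$.

*Part 1.* Represent $d\in D$ by $c\in C_\infty$ in $X_m$, with $m\ge N$ large. Then $c_m\in A\subset C_e$. By Lemma 4, the image of $c$ in $\mathfrak c$ is $\nu_{m,e}y$ with $y\in\hat{\mathfrak c}$. By (4), $\nu_{N,e}y\in\mathfrak c$. Hence
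$$c=\nu_{m,N}c'+\xi\qquad\text{with } c'\in C_\infty,\ \xi\in\mathcal T.$$
So $\omega_Nd$ is represented by $\omega_N\xi$. It lies in $\ker\phi$, because $\Gamma_N$ fixes $A$. Since $\mathcal T/\omega_m\mathcal T\to\mu_m$ is injective, $\omega_Nd=0$. Thus $D\subset X_N$, which is finitely generated over $\mathbb Z_p$. ∎

**Proposition 7.** *Let $p$ be odd. Then*
$$D\cong\{y\in\hat{\mathfrak c}:\pi_e(y)\in A\}/\omega_e\mathfrak c,$$
*with $\phi$ induced by $\pi_e$. Moreover $\operatorname{tor}D=\operatorname{tor}Z\cong K\cong KN_\infty$.*

*Proof.* We have $C_\infty=\mathcal T\oplus C_\infty^+$ and $C_\infty^+\cong\mathfrak c$. Each $C_m^+$ is torsion-free. Since $\zeta_p\notin F^{\rm ur}$, we have $A\subset C_e^+$. As $\phi$ is injective on $X^-$, it follows that $D\subset X^+$.

Send $y$ to the class of $\nu_{m,e}y$ in $X_m^+$, for any $m\ge N$. This is defined by (4), and $\phi$ maps this class to $\pi_e(y)$. The kernel is $\omega_e\mathfrak c$. The image is $D$ by Lemma 4.

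By Lemma 2, the torsion of $\hat{\mathfrak c}/\omega_e\mathfrak c$ is $\omega_e\hat{\mathfrak c}/\omega_e\mathfrak c\cong K$. It is killed by $\pi_e$, so it lies in $Z$.

Finally, $W_\infty^+$ is $\Lambda$-free and contains $C_\infty^+$ with finite quotient $KN_\infty$. These are theorems of Kuz'min and of Kučera and Nekovář; see [B3, §1]. The ideal $\hat{\mathfrak c}$ is also $\Lambda$-free, since $R/\hat{\mathfrak c}$ has no $p$-torsion and so has projective dimension at most $1$. Thus both $W_\infty^+$ and $\hat{\mathfrak c}$ are the reflexive hull of $\mathfrak c$. ∎

## 5. Proof of Theorem B

*Ranks.* For $m\ge N$, sequence (5) gives an exact sequence
$$0\to Z\to X_m\to C_m\to\Phi\to0.$$
The middle terms have ranks $rp^m$ and $rp^m-1$. So it suffices to show that $\Phi$ has rank $s-1$.

Let $\mathcal D\subset\mathrm{Gal}(F_m/\mathbb Q)$ be the decomposition group of $p$. By the distribution relation, $\mathrm{Tr}_{\mathcal D}$ kills $\eta_{J,m}$ in $V_m$ for $J\ne\Sigma$. It sends $\eta_{\Sigma,m}$ to a rational number. So it kills $\widetilde C_m\otimes\mathbb Q_p$.

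Conversely, inertia at $p$ acts trivially on $A$. The distribution relation shows that $1-\mathrm{Frob}_p^{-1}$ maps each of Sinnott's generators for $F^{\rm ur}$ to a product of conjugates of some $\eta_{J,m}$ with $J\ne\Sigma$. So $\mathcal D$ acts trivially on $\Phi$.

It follows that $\Phi\otimes\mathbb Q_p=(V_m)_{\mathcal D}$. Its dimension is the unit rank of the decomposition field, which is $s-1$.

*Cohomology.* Let $m\ge n\ge N$. By (5), the Tate cohomology of $C_m$ is the Tate hypercohomology of the complex $[D\to A]$, placed in degrees $-1$ and $0$. The group $G_{m,n}$ acts trivially on this complex. Since $\mathbb Z_p$ is a principal ideal domain, the complex is isomorphic in the derived category to $Z\langle1\rangle\oplus\Phi$, where $\langle\cdot\rangle$ denotes the shift. Hence
$$\hat H^i(G_{m,n},C_m)\cong\hat H^{i+1}(G_{m,n},Z)\oplus\hat H^i(G_{m,n},\Phi).$$
This gives the stated formulas.

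*Belliard's constants.* Let $p$ be odd. Proposition 7 gives $\operatorname{tor}Z\cong KN_\infty$. By [B3, §2], $n_{U'C}$ is the layer from which the groups $\ker(X_m\to C_m)=Z^{\Gamma_m}$ are constant. By definition, $n_C$ is the first layer $\ge e$ from which the groups $A\cap\widetilde C_m=\phi(D^{\Gamma_m})$ are constant. Both are at most $N$ by Theorem A.

*Module structure.* Let $p$ be odd and $m>n\ge N$. We work in the bounded derived category of finitely generated $S$-modules, modulo perfect complexes. By [Bu, Theorem 4.4.1], this category is equivalent to the stable category of $S$-lattices. So two lattices that are isomorphic in it become isomorphic after adding free summands.

Finitely generated cohomologically trivial modules have finite projective dimension, so they vanish in this category. The plus part of (5) therefore gives $C_m^+\cong Z\langle1\rangle\oplus\Phi$. The exact sequence
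$$0\to Z\to Z\otimes S\xrightarrow{\omega_n}Z\otimes S\to Z\to0$$
gives $Z\langle1\rangle\cong Z\langle-1\rangle$. We also have
$$S/(\omega_n)\cong\mathbb Z_p,\qquad S/(p^\alpha,\omega_n)\cong\mathbb Z/p^\alpha,\qquad(p^\beta,\nu_{m,n})/p^\beta S\cong\mathbb Z/p^\beta.$$
Thus, in the quotient category,
$$\mathbb Z_p\langle-1\rangle\cong(\omega_n),\qquad(\mathbb Z/p^\alpha)\langle-1\rangle\cong(p^\alpha,\omega_n),\qquad\mathbb Z/p^\beta\cong(p^\beta,\nu_{m,n}).$$
This proves the decomposition up to free summands. The lattice $\mathbb Z_p$ and these three ideals have rank at most $q$ and nonzero cohomology, so none has a free summand. The Krull–Schmidt theorem and a count of ranks finish the proof. ∎

## 6. Sharpness

Let $p$ be odd, and fix $a\ge0$, $b\ge2$ and $\kappa\ge1$. Put $t=\kappa(p^b-1)/(p-1)$. The following choice of primes is modelled on Greither [G2] and on Belliard [B2], who used $b=2$ and $\kappa=1$ to show that $C_\infty$ need not be free.

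Choose distinct primes $\ell_1,\dots,\ell_t$ successively, so that $\ell_i$ splits completely in
$$\mathbb Q\big(\zeta_{p^{a+1}},\ p^{1/p},\ \zeta_{\ell_h},\ \ell_h^{1/p}\ (h<i)\big)$$
but not in $\mathbb Q(\zeta_{p^{a+2}})$. The displayed field is a Kummer extension of $\mathbb Q(\zeta_{p^{a+1}},\zeta_{\ell_h}\ (h<i))$, and complex conjugation acts by $-1$ on the Galois group of this extension. So that cyclotomic field is its maximal abelian subfield, and it does not contain $\zeta_{p^{a+2}}$. Chebotarev's theorem therefore gives infinitely many choices at each stage.

We have $v_p(\ell_i-1)=a+1$. Moreover $p$ and all $\ell_h$ with $h\ne i$ are $p$-th powers modulo $\ell_i$.

Define $F$ by a homomorphism $\prod_i(\mathbb Z/\ell_i)^\times\to(\mathbb Z/p)^b$ that maps exactly $\kappa$ of the factors onto each subgroup of order $p$. Then $F$ is real and $p$ splits completely in it. We have
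$$e=0,\qquad s=p^b,\qquad\mathcal G=G\times\Gamma,\qquad\tau=\kappa\,\frac{p^{b-1}-1}{p-1}.$$
Each $\sigma_\ell$ can be taken to be a topological generator of $\Gamma_a$. So the invariant $a$ of $F$ is the given one, and $1-\sigma_\ell^{-1}$ is a unit times $\omega_a$.

Write $T=\omega_0$ and $o(H)=\#\{\ell\in\Sigma:I_\ell\not\subset H\}$. Then
$$\mathfrak c=T\,\mathrm{Tr}_GR+\sum_{H\subsetneq G}\omega_a^{o(H)}\mathrm{Tr}_HR.\tag{6}$$
Since $p$ splits completely, the distribution relation gives $\pi_0=0$. By Proposition 7,
$$D=Z=\hat{\mathfrak c}/T\mathfrak c,\qquad\Phi=A\cong\mathbb Z_p^{s-1}.$$
For all $m\ge n\ge0$, Theorem A becomes
$$\hat H^i(G_{m,n},C_m)\cong\hat H^{i+1}(G_{m,n},D^{\Gamma_m})\oplus\hat H^i(G_{m,n},\mathbb Z_p^{s-1}).\tag{7}$$

### Proof of Theorem C

Take $\kappa=p^j$, and put $w=\kappa p^{b-1}$ and $w'=\kappa p^{b-2}$. Since $w'\le\tau<pw'$, we have $\lfloor\log_p\tau\rfloor=\log_pw'=b-2+j$.

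We have $o(H)=w$ if $H$ has index $p$, and $o(H)\ge w+w'$ if $H$ has larger index. The identity
$$p^{b-1}=\sum_{[G:H]=p}\mathrm{Tr}_H-\frac{p^{b-1}-1}{p-1}\mathrm{Tr}_G$$
and (6) show that $\omega_a^w\in\hat{\mathfrak c}$.

Suppose $\Gamma_{N-1}$ acts trivially on $D=\hat{\mathfrak c}/T\mathfrak c$. Then $\nu_{N-1,0}\,\omega_a^w\in\mathfrak c$. By (6), a nontrivial character of $G$ maps $\mathfrak c$ into $\omega_a^w(p^{b-1},\omega_a^{w'})\Lambda[\zeta_p]$. Since $\Lambda[\zeta_p]$ has a $\Lambda$-basis containing $1$, we get
$$\nu_{N-1,0}\in(p^{b-1},\omega_a^{w'})\Lambda.$$
Lemma 6 then gives $N-1\ge a+b-1+\log_pw'=N$, a contradiction.

So $\omega_nD\ne0$ for every $n<N$. Let $m\ge N$. The group $\Gamma$ acts trivially on $D/\operatorname{tor}D$, so the kernel of $\nu_{m,n}$ on $D$ lies in $\operatorname{tor}D\cong KN_\infty$. Hence $|\hat H^{1}(G_{m,n},D)|<|KN_\infty|$. By (7),
$$|\hat H^0(G_{m,n},C_m)|<|KN_\infty|\cdot|\Phi/q|.$$
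For large $m$ we have $KN_\infty[q]=KN_\infty$, which proves the theorem. ∎

### All the groups when $b=2$

**Proposition 8.** *Let $F$ be as above, with $b=2$ and any $\kappa\ge1$. Put $\lambda=\kappa p^a$ and $k=p(p-1)/2$. For $m>n\ge0$ put*
$$\delta=\max\big(0,\ \min(\lambda,\ p^n-1,\ p^m-1-\lambda)\big).$$
*Then*
$$\hat H^0(G_{m,n},C_m)\cong(\mathbb Z/q)^{p^2-1}\oplus(\mathbb Z/p)^{k\delta},$$
$$\hat H^{-1}(G_{m,n},C_m)\cong\begin{cases}(\mathbb Z/q)^{p^2-k}\oplus(\mathbb Z/p^{m-n-1})^k\oplus(\mathbb Z/p)^{k(\delta+1)}&\text{if }p^n\le\lambda<p^m-p^n,\\(\mathbb Z/q)^{p^2}\oplus(\mathbb Z/p)^{k\delta}&\text{otherwise.}\end{cases}$$

*Proof.* Let $\mathfrak a\subset\mathbb Z_p[G]$ be the ideal generated by the $\mathrm{Tr}_H$ with $|H|=p$. It contains $\mathrm{Tr}_G$ and $p$. Modulo $p$ we have $\mathrm{Tr}_{\langle h\rangle}=(h-1)^{p-1}$. By a Vandermonde determinant, the $(p-1)$-th powers of linear forms span the binary forms of degree $p-1$ over $\mathbb F_p$. By Nakayama's lemma, the image of $\mathfrak a$ in $\mathbb F_p[G]$ is the $(p-1)$-th power of the maximal ideal. Thus $\mathbb Z_p[G]/\mathfrak a\cong\mathbb F_p^k$.

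Choose a basis of $\mathbb Z_p[G]$ that contains $\mathrm{Tr}_G$ and is adapted to $\mathfrak a$. In this basis (6) reads
$$\mathfrak c=T\Lambda\oplus(\omega_a^{\kappa p}\Lambda)^{\oplus(p^2-1-k)}\oplus\big(\omega_a^{\kappa p}(p,\omega_a^\kappa)\big)^{\oplus k}.$$
Since $(p,\omega_a^\kappa)=(p,T^\lambda)$, we get $D\cong\mathbb Z_p^{p^2-k}\oplus Y^k$, where
$$Y=\Lambda/(pT,T^{\lambda+1})=\{(x,g)\in\mathbb Z_p\times\mathbb F_p[T]/(T^{\lambda+1}):\ x\equiv g(0)\bmod p\}.$$
On $Y$, the element $\omega_n$ acts as $(0,T^{p^n})$ and $\nu_{m,n}$ acts as $(q,T^{p^m-p^n})$.

If $p^m\le\lambda$, then $\delta=0$ and $Y^{\Gamma_m}\cong\mathbb Z_p\oplus\mathbb F_p[G_{m,0}]$. This has the cohomology of $\mathbb Z_p$.

If $p^m>\lambda$, then $Y^{\Gamma_m}=Y$. The group $\hat H^{-1}(G_{m,n},Y)$ is elementary abelian, of dimension
$$\min(\lambda,p^m-p^n)-\max(0,\lambda+1-p^n)=\delta.$$
For $\hat H^0(G_{m,n},Y)$ there are three cases.

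* If $p^n>\lambda$, the action is trivial. We get $\mathbb Z/q\oplus\mathbb F_p^\lambda$, and $\delta=\lambda$.
* If $p^n\le\lambda<p^m-p^n$, the invariants are $p\mathbb Z_p\times(T^{\lambda+1-p^n})$ and the norms are $q\mathbb Z_p\times0$. We get $\mathbb Z/p^{m-n-1}\oplus\mathbb F_p^{p^n}$, and $\delta=p^n-1$.
* If $p^m-p^n\le\lambda$, the invariants are as in the previous case. The norms are generated by $(q,T^{p^m-p^n})$, whose second entry is now nonzero. We get $\mathbb Z/q\oplus\mathbb F_p^{p^m-1-\lambda}$, and $\delta=p^m-1-\lambda$.

Now apply (7). ∎

## 7. Proof of Theorem D

Put $n=2v+\lfloor\log_p\max(v,1)\rfloor$. Let $L_\infty=\mathbb Q(\zeta_{fp^\infty})$, whose Galois group over $\mathbb Q$ is $(\mathbb Z/f)^\times\times\mathbb Z_p^\times$. Let $H=\mathrm{Gal}(L_\infty/F_\infty)$. Lift $\gamma$ to the pro-$p$ part of $\mathrm{Gal}(L_\infty/\mathbb Q)$, and let $L$ be the fixed field of the lift. Then $L_\infty/L$ is the cyclotomic $\mathbb Z_p$-extension, with group $\Gamma$, and $F_m=L_m^H$.

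In $\mathrm{Gal}(L_\infty/\mathbb Q)$, the index of the inertia group of $p$ has $p$-part $p^v$. If $\ell\mid f$ and $\ell\equiv1\pmod p$, the index of the decomposition group of $\ell$ has $p$-part
$$p^{v-v_p(\ell-1)}\cdot p^{v_p(\ell-1)-1}=p^{v-1}.$$
So $e,a\le v$ for both $L$ and $F$. Also $b,t\le v$ for both fields, and $\tau\le t$. This gives $N\le n$.

By definition, $n_W$ is the first layer, at or above the one where the primes over $p$ stop splitting, from which the extension maps between the groups $W_m/\widetilde W_m$ are bijective. Since $n\ge e$, it remains to show that $W_n/\widetilde W_n\to W_m/\widetilde W_m$ is bijective for $m\ge n$. The minus parts of these quotients vanish, so we take plus parts.

For $m\ge v$ the field $L_m$ is cyclotomic. By Galois descent for cyclotomic fields [GK], $W_m=C(L_m)^H$. Put $M=\varprojlim C(L_m)^+$, so that $W_\infty^+=M^H$. The two kinds of circular units agree for cyclotomic fields, so $K=0$ for $L$, by Proposition 7. Lemma 4 then gives, for $m\ge i\ge v$,
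$$c\in M,\ \ c_m\in C(L_i)\ \Longrightarrow\ c\in\nu_{m,i}M.\tag{8}$$

*Injectivity.* Let $c\in M^H$ with $c_m\in W_n$. By (8), $c=\nu_{m,n}c'$. Since $M$ is torsion-free, $c'\in M^H$. So $c_m=c'_n\in\widetilde W_n$.

*Surjectivity.* We first show that $\nu_{n,v}$ kills $H^1(H,M)$. This group is killed by $p^v$, so we may assume $v\ge1$. Then $\Sigma_1\ne\emptyset$ for $L$. In each factor of $R$ we therefore have $J_1\ne\Sigma$, and so $E_1R\subset\mathfrak c$. By (3), multiplication by $\omega_v^v$ on $M\cong\mathfrak c$ factors through the direct sum of the ideals $E_1R$. This sum is isomorphic to the whole ring $R$, which is cohomologically trivial for $H$ because $p$ is odd. So $\omega_v^v$ kills $H^1(H,M)$. By Lemma 6, so does $\nu_{n,v}$.

Let $x\in W_m^+$. By Lemma 1 for $L$, we can write $x=c_m+y$ with $c\in M$ and $y\in C(L_v)^+$. For $h\in H$ we have $(h-1)c_m\in C(L_v)$. By (8),
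$$(h-1)c=\nu_{m,v}\,z(h)$$
for a cocycle $z:H\to M$. Choose $c'\in M$ with $\nu_{n,v}z(h)=(h-1)c'$ for all $h$. Then $c''=c-\nu_{m,n}c'$ lies in $M^H$, and
$$x-c''_m=c'_n+y\in C(L_n)^H=W_n.$$
Thus $x\in\widetilde W_m+W_n$. ∎
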